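\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two commutant theorems]{Short proofs of two commutant theorems on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of T.~Le about the weighted Bergman spaces of the unit ball in $\mathbb{C}^n$. The first identifies the elements of the Toeplitz algebra that commute with multiplication by $z_1^{L_1}\cdots z_n^{L_n}$, where all $L_j\geq 1$. The second identifies the square integrable symbols whose Toeplitz operators commute with the one induced by $|z_1|^{2s_1}\cdots|z_n|^{2s_n}h(|z|)$. Both proofs work along the powers of a single monomial. They use no asymptotics of the Gamma function and no theory of zero sets in several variables.
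\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbb{B}_n$ be the open unit ball of $\mathbb{C}^n$, and fix $\alpha>-1$. We write $\nu_\alpha$ for the probability measure on $\mathbb{B}_n$ whose density with respect to volume is proportional to $(1-|z|^2)^\alpha$. The norm and inner product of $L^2_\alpha=L^2(\mathbb{B}_n,\mathrm{d}\nu_\alpha)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The analytic functions in $L^2_\alpha$ form the weighted Bergman space $A^2_\alpha$, a closed subspace on which point evaluations are continuous.

Put $\mathbb{N}=\{0,1,2,\ldots\}$. We use the usual multi-index notation $z^m$, $|m|$, $m!$ for $m\in\mathbb{N}^n$, and $\delta_j$ is the $j$th unit multi-index. The monomials are an orthogonal basis of $A^2_\alpha$, with
\begin{equation}\label{eqn-norm}
\|z^m\|^2=\frac{m!\,\Gamma(n+\alpha+1)}{\Gamma(n+|m|+\alpha+1)};
\end{equation}
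see \cite[Chapters 1 and 2]{Zhu2005}. Their linear span is denoted by $\mathcal{P}$.

Let $P$ be the orthogonal projection of $L^2_\alpha$ onto $A^2_\alpha$. A symbol $f\in L^2_\alpha$ defines the Toeplitz operator $T_fp=P(fp)$ on $\mathcal{P}$. For bounded $f$ it extends to a bounded operator on $A^2_\alpha$, and the $C^*$-algebra generated by these extensions is denoted by $\mathfrak{T}$. Brown and Halmos \cite{Brown1963} determined the commuting pairs of Toeplitz operators on the Hardy space of the circle. Two partial answers for the Bergman space of the disk are relevant here.
\begin{enumerate}
\item An element of $\mathfrak{T}$ that commutes with $T_{z^N}$, $N\geq1$, is multiplication by a bounded analytic function (\v{C}u\v{c}kovi\'c \cite{Cuckovic1994}).
\item A bounded symbol whose Toeplitz operator commutes with that of a non-constant bounded radial symbol is itself radial (\v{C}u\v{c}kovi\'c and Rao \cite{Cuckovic1998}).
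\end{enumerate}
The two main theorems of Le's paper \cite{Le2008} carry these results to the ball. Our purpose is to prove both more simply. The first reads as follows.

\begin{theorem}[Le]\label{theorem-1}
Let $L\in\mathbb{N}^n$ with $L_1,\ldots,L_n\geq1$. Every $S\in\mathfrak{T}$ that commutes with $T_{z^L}$ equals $T_f$ for some bounded analytic function $f$ on $\mathbb{B}_n$.
\end{theorem}

The original proof computes with matrix entries and Stirling's formula. The simplest earlier proof we know is due to Tikaradze \cite{Tikaradze2015}, who treats unweighted spaces on smooth strongly pseudoconvex complete Reinhardt domains. He proves an integral inequality and combines it with a divisibility argument to show that no nonzero compact operator commutes with $T_{z^L}$. He then quotes two results, on the compactness of Hankel operators and on the joint commutant of $T_{z_1},\ldots,T_{z_n}$.

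We keep his idea of testing a compact operator on powers of $z^L$ and retaining one Taylor coefficient. The use of compact commutators goes back to \cite{Cuckovic1994}. We apply the commutator $[S,T_p]$ to those powers alone, which gives $Sp=p\cdot S1$ directly, and we read off the required lower bound from the shift weights that also give compactness. The integral inequality, the divisibility argument, the intermediate theorem and both quoted results are then unnecessary. On the other hand, our argument is specific to the ball.

The second theorem is the one that takes up most of \cite{Le2008}.

\begin{theorem}[Le]\label{theorem-2}
Let $s_1,\ldots,s_n\geq0$, let $h$ be bounded and measurable on $[0,1)$, and assume that
\[
g(z)=|z_1|^{2s_1}\cdots|z_n|^{2s_n}h(|z|)
\]
is not almost everywhere constant. Let $f\in L^2_\alpha$. Then $T_fT_g=T_gT_f$ on $\mathcal{P}$ if and only if, for a suitable representative of $f$,
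\begin{enumerate}
\item[(i)] $f(\mathrm{e}^{\mathrm{i}\theta}z)=f(z)$ for almost every $(\theta,z)\in\mathbb{R}\times\mathbb{B}_n$, and
\item[(ii)] whenever $s_j>0$, $f(z_1,\ldots,|z_j|,\ldots,z_n)=f(z)$ for almost every $z$.
\end{enumerate}
\end{theorem}

A choice of representative is implicit in \cite{Le2008} as well, since (ii) involves values of $f$ on a null set.

The proof in \cite{Le2008} introduces a recursively defined class of thin subsets of the lattice and proves a uniqueness theorem for it in $n$ variables. It then studies the eigenvalues of $T_g$ by analytic continuation, growth estimates and Liouville's theorem. Radial symbols were later treated by Dong and Zhou \cite{Dong2011}, and on Fock spaces by Bauer and Le \cite{Bauer2011} and Bommier-Hato \cite{Bommier2019}, among others. Le \cite{Le2017} went on to treat all bounded symbols $g$ that depend only on $|z_1|,\ldots,|z_n|$. We have not had the full text of \cite{Le2017} at hand, and claim no priority over it for individual steps.

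As in \cite{Bauer2011,Bommier2019}, we turn the commutation relation into the vanishing of a product of two analytic functions. The use of the Blaschke condition in this problem goes back to \cite{Cuckovic1998}. By restricting to a ray of multi-indices, we need only \emph{bounded} functions of \emph{one} variable. The analytic study of the eigenvalues is replaced by the quotient of two neighboring eigenvalues, in which $h$ cancels, and by the Stone--Weierstrass theorem. No result of \cite{Le2008} is used in either proof.

\section{Commuting with multiplication by a monomial}\label{section-2}

All that we need about the weight is the following consequence of \eqref{eqn-norm}:
\begin{equation}\label{eqn-weights}
\frac{\|z_jz^m\|^2}{\|z^m\|^2}=\frac{m_j+1}{n+|m|+\alpha+1}.
\end{equation}
We begin with a standard fact (compare \cite{Coburn1973}), and include its proof.

\begin{lemma}\label{lemma-compact}
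The commutator $[S,T_p]$ is compact for all $S\in\mathfrak{T}$ and $p\in\mathcal{P}$.
\end{lemma}

\begin{proof}
Define $X:L^2_\alpha\to A^2_\alpha$ by $Xv=P\big(z_j(v-Pv)\big)$. For bounded $u$ and $v\in A^2_\alpha$ we have $[T_u,T_{z_j}]v=X(uv)$. Also $XX^*=[T_{z_j}^*,T_{z_j}]$, and by \eqref{eqn-weights} this operator multiplies $z^m$ by
\[
\frac{m_j+1}{n+|m|+\alpha+1}-\frac{m_j}{n+|m|+\alpha},
\]
which tends to $0$ as $|m|\to\infty$. So $X$ is compact, and hence so is $[T_u,T_{z_j}]$. The operators having compact commutator with a given operator form a norm closed algebra, and $T_u^*=T_{\bar u}$. We may therefore replace first $T_u$ by $S$, and then $T_{z_j}$ by $T_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
Put $f=S1$. Fix $p\in\mathcal{P}$ and write $Sp-fp=\sum_q c_qz^q$. Since $S$ commutes with multiplication by $z^{kL}$,
\[
[S,T_p]z^{kL}=z^{kL}(Sp-fp)=\sum_q c_qz^{q+kL}\qquad(k\in\mathbb{N}).
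\]
The vectors $z^{kL}/\|z^{kL}\|$ are orthonormal and $[S,T_p]$ is compact. So for each $q$,
\begin{equation}\label{eqn-key}
0=\lim_{k\to\infty}\frac{\|[S,T_p]z^{kL}\|^2}{\|z^{kL}\|^2}
\geq|c_q|^2\lim_{k\to\infty}\frac{\|z^{q+kL}\|^2}{\|z^{kL}\|^2}
=|c_q|^2\prod_{j=1}^n\Big(\frac{L_j}{|L|}\Big)^{q_j},
\end{equation}
where the last equality comes from applying \eqref{eqn-weights} $|q|$ times. Every $L_j$ is positive, so $c_q=0$. Thus $Sp=fp$ for all $p\in\mathcal{P}$.

Norm convergence implies pointwise convergence, so $Sv=fv$ for all $v\in A^2_\alpha$. In particular $|f(z)|^k=|(S^k1)(z)|\leq C_z\|S\|^k$ for all $k$, where $C_z$ is the norm of evaluation at $z$. Hence $|f|\leq\|S\|$ and $S=T_f$.
\end{proof}

The theorem fails when some $L_j$ is zero \cite[Proposition 2.4]{Le2008}, but \eqref{eqn-key} shows what remains true. For any $L\neq0$ it gives $c_q=0$ for every $q$ supported in $\{j:L_j>0\}$. Therefore $(Sv)(z)=f(z)v(z)$ for all $v\in A^2_\alpha$ and all $z\in\mathbb{B}_n$ such that $z_j=0$ whenever $L_j=0$.

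\section{Commuting with a diagonal Toeplitz operator}\label{section-3}

In this section $g$ and $f$ are as in Theorem \ref{theorem-2}. Since $g$ and $\nu_\alpha$ are invariant under rotation of each coordinate, $\langle gz^a,z^b\rangle=0$ for $a\neq b$. Thus
\[
T_gz^m=\omega(m)z^m,\qquad \omega(m)=\frac{\langle gz^m,z^m\rangle}{\|z^m\|^2},\qquad |\omega(m)|\leq\|g\|_\infty .
\]
It follows that $T_fT_g=T_gT_f$ on $\mathcal{P}$ if and only if
\begin{equation}\label{eqn-commute}
\big(\omega(a)-\omega(b)\big)\langle fz^a,z^b\rangle=0\qquad\text{for all }a,b\in\mathbb{N}^n.
\end{equation}

We first show that a single nonzero matrix entry of $T_f$ forces many eigenvalues of $T_g$ to coincide. We use the classical fact that a bounded analytic function on $\Re\zeta>0$ that vanishes at $1,2,3,\ldots$ is identically zero. Indeed, after a conformal map to the disk its zeros $(k-1)/(k+1)$ violate the Blaschke condition \cite[Theorem 15.23]{Rudin1987}.

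\begin{lemma}\label{lemma-shift}
If \eqref{eqn-commute} holds and $\langle fz^a,z^b\rangle\neq0$, then $\omega(a+m)=\omega(b+m)$ for all $m\in\mathbb{N}^n$.
\end{lemma}

\begin{proof}
Fix $m$. For integrable $u$ put
\[
\widehat{u}(\zeta)=\int_{\mathbb{B}_n}u(z)\,|z^m|^{2\zeta}\,\mathrm{d}\nu_\alpha(z)\qquad(\Re\zeta\geq0).
\]
Since $0<|z^m|\leq1$ almost everywhere, $\widehat u$ is bounded and continuous, and it is analytic on $\Re\zeta>0$. Let $A=|z^a|^2$, $B=|z^b|^2$, $v=fz^a\bar z^b$ and $D=\widehat{gA}\,\widehat{B}-\widehat{gB}\,\widehat{A}$. For $k\in\mathbb{N}$,
\begin{align*}
D(k)&=\|z^{a+km}\|^2\,\|z^{b+km}\|^2\,\big(\omega(a+km)-\omega(b+km)\big),\\
\widehat v(k)&=\langle fz^{a+km},z^{b+km}\rangle .
\end{align*}
By \eqref{eqn-commute} the bounded function $D\widehat v$ vanishes on $\mathbb{N}$, so it vanishes identically. As $\widehat v(0)\neq0$, the factor $\widehat v$ is not identically zero on $\Re\zeta>0$. Hence $D\equiv0$, and $D(1)=0$ is the assertion.
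\end{proof}

Next we use the form of $g$. For real $x_1,\ldots,x_n\geq0$, the mean of $\prod_j|z_j|^{2x_j}$ over the unit sphere is
\[
\frac{\Gamma(n)\prod_j\Gamma(x_j+1)}{\Gamma(n+x_1+\cdots+x_n)}.
\]
This follows by integrating $\mathrm{e}^{-|z|^2}\prod_j|z_j|^{2x_j}$ over $\mathbb{C}^n$, once by Fubini's theorem and once in polar coordinates. Computing $\langle gz^m,z^m\rangle$ and $\|z^m\|^2$ in polar coordinates, we obtain
\begin{equation}\label{eqn-factor}
\omega(m)=Q(m)H(|m|),\qquad Q(m)=\prod_{j:\,s_j>0}\frac{\Gamma(m_j+s_j+1)}{m_j!}>0,
\end{equation}
for a sequence $H$ whose formula will not be needed. For every $j$,
\begin{equation}\label{eqn-step}
Q(m+\delta_j)=\Big(1+\frac{s_j}{m_j+1}\Big)Q(m).
\end{equation}

Write $a\sim b$ if $|a|=|b|$ and $a_j=b_j$ whenever $s_j>0$. By \eqref{eqn-factor}, $a\sim b$ implies $\omega(a)=\omega(b)$. We need the following partial converse.

\begin{proposition}\label{prop-period}
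If $\omega(a+m)=\omega(b+m)$ for all $m\in\mathbb{N}^n$, then $a\sim b$.
\end{proposition}

\begin{proof}
When $n=1$ we absorb $|z_1|^{2s_1}$ into $h$ and take $s_1=0$. This changes neither $\omega$ nor the relation $\sim$.

We first observe that
\begin{equation}\label{eqn-nonconstant}
\omega\text{ is not constant on any set }q+d\,\mathbb{N}^n\quad(q\in\mathbb{N}^n,\ d=1,2,\ldots).
\end{equation}
For if $\omega=c$ on such a set, then $(g-c)|z^q|^2$ is orthogonal to every polynomial in $|z_1|^{2d},\ldots,|z_n|^{2d}$. By the Stone--Weierstrass theorem these polynomials are dense among the elements of $L^2_\alpha$ that depend only on $|z_1|,\ldots,|z_n|$. Since $(g-c)|z^q|^2$ is such an element, $g=c$ almost everywhere, which was excluded.

Suppose $s_j>0$. Then $n\geq2$, and we can choose $i\neq j$. By \eqref{eqn-nonconstant}, $H$ is not eventually zero, so $H(|a|+N+1)\neq0$ for infinitely many $N$. For these $N$, \eqref{eqn-factor} and \eqref{eqn-step} give
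\[
\frac{\omega(a+N\delta_i+\delta_j)}{\omega(a+N\delta_i+\delta_i)}
=\frac{1+s_j/(a_j+1)}{1+s_i/(a_i+N+1)}\longrightarrow 1+\frac{s_j}{a_j+1}\qquad(N\to\infty).
\]
By hypothesis, neither the numerator nor the nonzero denominator on the left changes when $a$ is replaced by $b$. So the limit also equals $1+s_j/(b_j+1)$, and $a_j=b_j$.

It follows that $Q(a+m)=Q(b+m)$ for all $m$, and hence $H(|a|+N)=H(|b|+N)$ for all $N\in\mathbb{N}$. Suppose that $|a|\neq|b|$, say $d=|b|-|a|>0$. Then $H$ has a constant value $c$ on $|a|+d\,\mathbb{N}$, so $\omega=cQ$ on $a+d\,\mathbb{N}^n$. If all $s_j$ vanish, then $Q=1$. Otherwise $Q$ is unbounded on this set, by \eqref{eqn-step} and the divergence of the harmonic series, and the boundedness of $\omega$ forces $c=0$. Both cases contradict \eqref{eqn-nonconstant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-2}]
By Lemma \ref{lemma-shift} and Proposition \ref{prop-period}, \eqref{eqn-commute} implies that
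\begin{equation}\label{eqn-support}
\langle fz^a,z^b\rangle=0\qquad\text{unless }a\sim b.
\end{equation}
Conversely, \eqref{eqn-support} implies \eqref{eqn-commute}, since $\omega(a)=\omega(b)$ when $a\sim b$. It remains to express \eqref{eqn-support} as a symmetry of $f$.

For $\tau$ in the torus $\mathbb{T}^n$ put $f_\tau(z)=f(\tau_1z_1,\ldots,\tau_nz_n)$. A change of variables gives $\langle f_\tau z^a,z^b\rangle=\tau^{b-a}\langle fz^a,z^b\rangle$. Polynomials in $z$ and $\bar z$ are dense in $L^2_\alpha$, so $f_\tau=f$ in $L^2_\alpha$ exactly when $\tau$ lies in the closed subgroup
\[
G_f=\{\tau\in\mathbb{T}^n:\ \tau^{b-a}=1\text{ whenever }\langle fz^a,z^b\rangle\neq0\}.
\]
Let $G\subset\mathbb{T}^n$ be the compact group generated by the scalar rotations and by the rotations of the individual coordinates $z_j$ with $s_j>0$. Then $a\sim b$ if and only if $\tau^{b-a}=1$ for all $\tau\in G$. So \eqref{eqn-support} says precisely that $G\subset G_f$.

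If (i) and (ii) hold, then $G_f$ contains almost every scalar rotation, hence all of them, and it contains the rotations of $z_j$ whenever $s_j>0$. Thus $G\subset G_f$. Conversely, suppose $G\subset G_f$, and average $f_\tau(z)$ over $\tau\in G$ with respect to Haar measure, taking the value $0$ where the integral does not exist. By Fubini's theorem the result is a representative of $f$. It is $G$-invariant at every point, so it satisfies (i) and (ii).
\end{proof}

\begin{remark}
Section \ref{section-3} uses the weight $(1-|z|^2)^\alpha$ only through its radial symmetry. Theorem \ref{theorem-2} therefore holds, with the same proof, for every positive, continuous, integrable radial weight on $\mathbb{B}_n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bauer2011}
Wolfram Bauer and Trieu Le, \emph{Algebraic properties and the finite rank problem for Toeplitz operators on the Segal--Bargmann space}, J. Funct. Anal. \textbf{261} (2011), 2617--2640.

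\bibitem{Bommier2019}
H\'el\`ene Bommier-Hato, \emph{Algebraic properties of Toeplitz operators on generalized Fock spaces on $\mathbb{C}^d$}, arXiv:1912.06387.

\bibitem{Brown1963}
Arlen Brown and Paul R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. \textbf{213} (1963/1964), 89--102.

\bibitem{Coburn1973}
Lewis A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ. Math. J. \textbf{23} (1973/74), 433--439.

\bibitem{Cuckovic1994}
\v{Z}eljko \v{C}u\v{c}kovi\'c, \emph{Commutants of Toeplitz operators on the Bergman space}, Pacific J. Math. \textbf{162} (1994), 277--285.

\bibitem{Cuckovic1998}
\v{Z}eljko \v{C}u\v{c}kovi\'c and N. V. Rao, \emph{Mellin transform, monomial symbols, and commuting Toeplitz operators}, J. Funct. Anal. \textbf{154} (1998), 195--214.

\bibitem{Dong2011}
Xing-Tang Dong and Ze-Hua Zhou, \emph{Algebraic properties of Toeplitz operators with separately quasihomogeneous symbols on the Bergman space of the unit ball}, J. Operator Theory \textbf{66} (2011), 193--207.

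\bibitem{Le2008}
Trieu Le, \emph{The commutants of certain Toeplitz operators on weighted Bergman spaces}, J. Math. Anal. Appl. \textbf{348} (2008), 1--11; arXiv:0802.3921.

\bibitem{Le2017}
Trieu Le, \emph{Commutants of separately radial Toeplitz operators in several variables}, J. Math. Anal. Appl. \textbf{453} (2017), 48--63.

\bibitem{Rudin1987}
Walter Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York, 1987.

\bibitem{Tikaradze2015}
Akaki Tikaradze, \emph{Commutants of Toeplitz operators with monomial symbols}, arXiv:1501.02303.

\bibitem{Zhu2005}
Kehe Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Graduate Texts in Mathematics, vol. 226, Springer-Verlag, New York, 2005.

\end{thebibliography}
\end{document}
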